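\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\corr}[1]{\left\langle #1 \right\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\title[Associativity and the Crepant Resolution Conjecture]{Associativity and the Crepant Resolution Conjecture in Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $Y$ be the crepant resolution of $\CC^2/\mu_n$.  A theorem of
  Coates, Corti, Iritani, and Tseng identifies the torus-equivariant
  big quantum cohomology of $Y$, after analytic continuation, with
  that of the orbifold $[\CC^2/\mu_n]$.  We give a short proof which
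  needs neither mirror symmetry nor a Grothendieck--Riemann--Roch
  evaluation of Hodge integrals.  The main point is that, in a
  suitable basis, associativity forces both products to obey the same
  two-term formula.
\end{abstract}

\maketitle

\section{Introduction}

The Crepant Resolution Conjecture compares the quantum cohomology of an
orbifold $\cX$ with that of a crepant resolution $Y$ of its coarse
moduli space.  Ruan's form of the conjecture concerns the small quantum
products.  The form due to Bryan and Graber \cite{BG} predicts, under a
Hard Lefschetz hypothesis, that analytic continuation and an affine
change of variables match the big quantum products and the Poincar\'e
pairings.  For $\cX = [\CC^2/\mu_n]$ this was proved by Coates, Corti,
Iritani, and Tseng in \cite{CCIT:note} and \cite[Appendix~A]{CCIT},
equivariantly for the two-dimensional torus and with an explicit change
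of variables.  In this note we give an elementary proof of their
result, which is Theorem~\ref{thm:main} below.

Our proof rests on the WDVV equations, and treats $\cX$ and $Y$
together.  Let $\lambda_1,\lambda_2$ be the equivariant parameters.  On
both sides the quantum corrections are multiples of $\hbar = \lambda_1
+ \lambda_2$, and there is a basis $\phi_1,\ldots,\phi_n$ in which the
product of any two distinct elements is divisible by $\hbar$.  The
coefficient of $\lambda_1\hbar$ in the associativity equation then
shows that
\[
\phi_i \star \phi_j = \hbar \, \frac{\phi_i - \rho_{ij}\phi_j}{1 - \rho_{ij}},
\qquad i<j,
\]
for some functions $\rho_{ij}$, and the coefficient of $\hbar^2$ shows
that $\rho_{ij}\rho_{jk} = \rho_{ik}$.  Because the product has a
potential, the $\rho_{ij}$ must be exponentials.  To fix the constants
we need two numbers: the degree-one invariant of a $(-2)$-curve and the
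degree of the Hodge bundle on $\Mbar_{1,1}$.
Sections~\ref{sec:toric} and~\ref{sec:QC} set up notation and state the
theorem, and Section~\ref{sec:assoc} contains the proof.

Several proofs are already known.  The cases $n=2$ and $n=3$ are in
\cite{BG} and \cite{BGP}; see also Perroni \cite{Perroni}.  The proof
for all $n$ in \cite{CCIT:note,CCIT} combines a mirror theorem for
$\cX$, deduced from Tseng's quantum Riemann--Roch theorem \cite{Tseng},
with a mirror theorem for $Y$ and the analytic continuation of
hypergeometric series.  Mirror symmetry also underlies the
generalizations in \cite{BCR,CIJ}.  Zhou \cite{Zhou} instead evaluates
the invariants of $\cX$ by Tseng's Grothendieck--Riemann--Roch formula,
sums the resulting series of Bernoulli polynomials, and compares the
answer with Maulik's calculation for $Y$ \cite{Maulik}.  These methods
reach descendants or higher genus, which we do not consider.  Li and
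Perroni \cite{LP} have recently given a direct comparison of the small
products in all $ADE$ types, starting from the formula for $Y$ of Bryan
and Gholampour \cite{BGh:roots}.

A number of our ingredients come from earlier work.  Divisibility by
$\hbar$ is standard, and our arguments for it follow \cite{BGP} and
\cite{BKL}.  Reconstruction from the WDVV equations goes back to
Kontsevich and Manin \cite{KM}.  It was combined with restriction to
subgroups by Bryan--Gholampour \cite{BGh:HH} and Hu \cite{Hu}, who
verify predicted potentials for certain non-cyclic groups by induction
on the number of insertions.  On $Y$ the classes $\phi_i$ are the usual
hypertoric generators, and the formula displayed above is a case of the
relations of McBreen and Shenfeld \cite{MS}.  The corresponding
trigonometric solution of the WDVV equations is familiar from gauge
theory \cite{HM}.  What appears to be new is that associativity
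\emph{forces} this formula on both sides, so that no generating series
for either $\cX$ or $Y$ has to be known in advance.

\section{$\cX$ and $Y$ as Toric Surfaces}
\label{sec:toric}

Fix $n \geq 2$, let $g \in \mu_n$ act on $\CC^2$ by $(\xi_1,\xi_2)
\mapsto (g^{-1}\xi_1, g\xi_2)$, and set $\cX = [\CC^2/\mu_n]$.  The
torus $T = (\CC^\times)^2$ acts on $\CC^2$ in the standard way, with
tangent weights $\lambda_1$ and $\lambda_2$.  We write $\hbar =
\lambda_1 + \lambda_2$ throughout.

The coarse moduli space of $\cX$ is the surface $xy = w^n$, where $x =
\xi_1^n$, $y = \xi_2^n$, and $w = \xi_1\xi_2$.  Its crepant resolution
$Y$ is the toric surface with rays $(1,0), (1,1), \ldots, (1,n)$.  The
corresponding toric divisors $D_0,\ldots,D_n$ form a chain.  The only
irreducible compact curves in $Y$ are the $(-2)$-curves
$D_1,\ldots,D_{n-1}$, and their classes $\beta_1,\ldots,\beta_{n-1}$
are a basis for $H_2(Y;\ZZ)$.

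Let $\omega_j \in H^2_T(Y)$ be the class of $D_j$.  The functions $x$,
$y$, and $w$ vanish along $D_j$ to orders $n-j$, $j$, and $1$
respectively, so
\begin{equation}
  \label{eq:linear}
  \sum_{j=0}^n (n-j)\,\omega_j = n\lambda_1, \qquad
  \sum_{j=0}^n \omega_j = \hbar,
\end{equation}
and $\Lambda^2 T_Y$ is the trivial line bundle with weight $\hbar$.  As
the Cartan matrix is invertible, the equations
\[
\omega_j = \gamma_{j-1} - 2\gamma_j + \gamma_{j+1} \quad (1 \leq j < n),
\qquad \gamma_0 = \gamma_n = 0,
\]
determine classes $\gamma_1,\ldots,\gamma_{n-1}$.  These are the
equivariant lifts, used in \cite{CCIT:note}, of the basis dual to
$\beta_1,\ldots,\beta_{n-1}$.  The first equation in \eqref{eq:linear}
becomes $\omega_0 = \lambda_1 + \gamma_1$.

\section{Pairings and Quantum Products}
\label{sec:QC}

We refer to \cite{AGV} for orbifold Gromov--Witten theory, and to
\cite{BG} for its equivariant version, in which integrals over
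non-compact spaces are defined by localization.  Let $H(\cX)$ and
$H(Y)$ be the $T$-equivariant orbifold cohomology of $\cX$ and the
$T$-equivariant cohomology of $Y$, with scalars extended to
$\CC(\lambda_1,\lambda_2)$.  We denote the unit in either by $\one$.
Then $H(Y)$ has basis $\one,\gamma_1,\ldots,\gamma_{n-1}$ and $H(\cX)$
has basis $\one,\delta_1,\ldots,\delta_{n-1}$, where $\delta_a$ is the
fundamental class of the twisted sector\footnote{This sector
  corresponds to the lattice point $(1,a)$, in agreement with the
  $I$-function in \cite{CCIT:note}.  The units are called $\delta_0$
  and $\gamma_0$ there.} of $\exp(2\pi\sqrt{-1}\,a/n) \in \mu_n$.

Let $V$ be the $\CC$-span of the $\delta_a$ or of the $\gamma_i$,
according to the case.  In both cases the Poincar\'e pairing satisfies
\begin{equation}
  \label{eq:pairing}
  (\one,\one) = \frac{1}{n\lambda_1\lambda_2}, \qquad (\one,V) = 0,
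\end{equation}
and its restriction to $V$ is $\CC$-valued and non-degenerate.  For
$\cX$ this is the definition of the pairing, under which $\delta_a$ is
dual to $n\delta_{n-a}$.  For $Y$, the space $V$ is spanned by the
classes $\omega_1,\ldots,\omega_{n-1}$ of compact curves, which are
orthogonal to $\one$ and dual to $\gamma_1,\ldots,\gamma_{n-1}$.  Also
$D_0$ is an affine line with co-ordinate $y$, so $\lambda_1(\one,\one)
= (\omega_0,\one) = 1/(n\lambda_2)$.

The big quantum product for $\cX$ at $u = u_0\one + \sum_a u_a\delta_a$
and that for $Y$ at $t = t_0\one + \sum_i t_i\gamma_i$ are given in
terms of genus-zero invariants by
\begin{align}
  \label{eq:QCX}
  (\alpha \star \alpha', \alpha'') &= \sum_{m \geq 0} \frac{1}{m!}
  \langle \alpha,\alpha',\alpha'',\underbrace{u,\ldots,u}_{m} \rangle^{\cX}, \\
  \label{eq:QCY}
  (\alpha \star \alpha', \alpha'') &= \sum_{\beta}
  \corr{\alpha,\alpha',\alpha''}^Y_\beta \, q^\beta.
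\end{align}
Here $q_i = e^{t_i}$, and $q^\beta = \prod_i q_i^{d_i}$ for $\beta =
\sum_i d_i\beta_i$ with all $d_i \geq 0$.  Neither product depends on
$u_0$ or $t_0$.  We regard them at first as formal series, and write
\[
R = \CC[\![u_1,\ldots,u_{n-1}]\!] \quad \text{for $\cX$}, \qquad
R = \CC[\![q_1,\ldots,q_{n-1}]\!] \quad \text{for $Y$},
\]
with maximal ideal $\mathfrak{m}$.  Note that elements of $R$ do not
involve $\lambda_1$ or $\lambda_2$.  Each product is commutative and
associative with unit $\one$, and its constant term is the (orbifold)
cup product $\cup$.  Each is given by the third derivatives of a
potential, so
\begin{equation}
  \label{eq:potential}
  \partial_{\alpha}(\alpha' \star \alpha'') = \partial_{\alpha'}(\alpha \star \alpha''),
\end{equation}
where $\partial_\alpha$ differentiates with respect to $u$ or $t$ in
the direction $\alpha$.

We recall how the invariants of $\cX$ are expressed in terms of covers
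(see \cite[Section~3]{BGP} or \cite[Section~2.1]{Zhou}).  Let $m \geq
3$.  The invariant $\corr{\delta_{a_1},\ldots,\delta_{a_m}}^\cX$
vanishes unless $n$ divides $\sum_k a_k$.  When it does, let $M$ be the
stack of admissible $\mu_n$-covers $C$ of stable $m$-pointed rational
curves with monodromies $a_1,\ldots,a_m$.  It is proper and irreducible
of dimension $m-3$, and has degree $1/n$ over $\Mbar_{0,m}$.  Then
\begin{equation}
  \label{eq:hodge}
  \corr{\delta_{a_1},\ldots,\delta_{a_m}}^\cX = \int_M e_T(E_1 \oplus E_2),
  \qquad
  E_1 \oplus E_2 = \big(H^1(C,\cO_C) \otimes \CC^2\big)^{\mu_n}.
\end{equation}
The bundles $E_1$ and $E_2$ have weights $\lambda_1$ and $\lambda_2$,
and ranks $\sum_k (1 - a_k/n) - 1$ and $\sum_k a_k/n - 1$.  In
particular, taking $m=3$,
\begin{equation}
  \label{eq:CR}
  \delta_1 \cup \delta_a = \lambda_1\delta_{a+1} \quad (a < n-1),
  \qquad \text{while} \qquad
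  \delta_1 \cup \delta_{n-1} = \lambda_1\lambda_2\one
\end{equation}
by the description of the pairing.  We can now state the theorem.

\begin{thm}[Coates--Corti--Iritani--Tseng]
  \label{thm:main}
  Set $\zeta = \exp(\pi\sqrt{-1}/n)$ and $L_{ij} =
  \zeta^{2ij}(\zeta^{-j} - \zeta^{j})/n$.  The linear map $L \colon
  H(\cX) \to H(Y)$ given by
  \[
  L(\one) = \one, \qquad L(\delta_j) = \sum_{i=1}^{n-1} L_{ij}\gamma_i
  \quad (1 \leq j < n)
  \]
  is an isomorphism which preserves the Poincar\'e pairings.  It
  carries the product \eqref{eq:QCX} at $u$ to the analytic
  continuation of the product \eqref{eq:QCY}, evaluated at
  \begin{equation}
    \label{eq:change}
    t_0 = u_0, \qquad
    t_i = -\frac{2\pi\sqrt{-1}}{n} + \sum_{j=1}^{n-1} L_{ij}u_j
    \quad (1 \leq i < n).
  \end{equation}
\end{thm}

We will see that \eqref{eq:QCY} extends to a single-valued meromorphic
function of $t$, so any path of continuation which avoids the poles may
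be used.  Setting $u=0$ gives Ruan's conjecture.

\begin{cor*}
  The map $L$ identifies the orbifold cup product on $H(\cX)$ with the
  small quantum product on $H(Y)$, continued to $q_1 = \cdots = q_{n-1}
  = \exp(-2\pi\sqrt{-1}/n)$.
\end{cor*}

\section{Associativity}
\label{sec:assoc}

In this Section every statement applies to both $\cX$ and $Y$ unless we
say otherwise.  We choose a basis, solve the WDVV equations in that
basis, and then determine the constants of integration.

\subsection{The Classes $\phi_i$ and the Weight $\hbar$}

For $1 \leq i \leq n$ let $z_i = \zeta^{2i-1}$; these are the $n$th
roots of $-1$.  Define
\[
\phi_i =
\begin{cases}
  \lambda_1\one + \sum_{a=1}^{n-1} z_i^{-a}\delta_a & \text{for $\cX$,} \\
  \omega_0 + \cdots + \omega_{i-1} = \lambda_1\one + \gamma_i - \gamma_{i-1} & \text{for $Y$.}
\end{cases}
\]
Then
\begin{equation}
  \label{eq:sum}
  \phi_1 + \cdots + \phi_n = n\lambda_1\one.
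\end{equation}
We have $\delta_a = \frac{1}{n}\sum_i z_i^a\phi_i$ on $\cX$ and
$\omega_i = \phi_{i+1} - \phi_i$, $1 \leq i < n$, on $Y$.  Thus the
$\phi_i$ form a basis, and $V$ consists of their $\CC$-linear
combinations with coefficients summing to zero.

The isomorphism $H(\cX) \to H(Y)$ which sends $\phi_i$ to $\phi_i$
takes $\one$ to $\one$ and takes $\delta_a$ to
\[
\frac{1}{n}\sum_{i=1}^n z_i^a(\gamma_i - \gamma_{i-1})
= \sum_{i=1}^{n-1} \frac{z_i^a - z_{i+1}^a}{n}\,\gamma_i
= \sum_{i=1}^{n-1} L_{ia}\gamma_i.
\]
It is therefore equal to $L$:
\begin{equation}
  \label{eq:L}
  L(\phi_i) = \phi_i, \qquad 1 \leq i \leq n.
\end{equation}

\begin{pro}
  \label{pro:hbar} \
  \begin{enumerate}
  \item Let $i<j$, and set $r_{ij} = z_i/z_j$ for $\cX$ and $r_{ij} =
    0$ for $Y$.  Then
    \[
    \phi_i \cup \phi_j = \hbar\,\frac{\phi_i - r_{ij}\phi_j}{1 - r_{ij}}.
    \]
  \item For all $i$ and $j$, the difference $\phi_i \star \phi_j -
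    \phi_i \cup \phi_j$ lies in $\hbar\,\mathfrak{m} \otimes_\CC V$.
  \end{enumerate}
\end{pro}

\begin{proof}
  (1) On $Y$ the classes $\phi_i = \omega_0 + \cdots + \omega_{i-1}$
  and $\hbar - \phi_j = \omega_j + \cdots + \omega_n$ are represented
  by disjoint divisors, so $\phi_i \cup \phi_j = \hbar\phi_i$.  On
  $\cX$, put $\eta = \delta_1/\lambda_1$ and take powers using $\cup$.
  By \eqref{eq:CR} we have $\delta_a = \lambda_1\eta^a$ and $\eta^n =
  \lambda_2/\lambda_1$.  Hence $\phi_i = \lambda_1\sum_{a=0}^{n-1}
  (\eta/z_i)^a$, and $(z_i - \eta) \cup \phi_i = \hbar z_i$.  Multiply
  this by $\phi_j$ and subtract it from the same equation with $i$ and
  $j$ exchanged.  The result is $(z_j - z_i)\,\phi_i \cup \phi_j =
  \hbar(z_j\phi_i - z_i\phi_j)$.

  (2) The quantum correction $(\alpha \star \alpha' - \alpha \cup
  \alpha', \alpha'')$ vanishes if any of its three arguments is $\one$.
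  In view of our description of the pairing, and the Divisor Equation
  on $Y$, it is enough to show that the invariants
  \[
  \corr{\delta_{a_1},\ldots,\delta_{a_m}}^\cX \quad (m \geq 4)
  \qquad \text{and} \qquad
  \corr{\ }^Y_\beta \quad (\beta \neq 0)
  \]
  lie in $\CC\hbar$.  In both cases the moduli space is compact and has
  virtual dimension $-1$, so the invariant is a linear form in
  $\lambda_1,\lambda_2$.  We must check that it vanishes when
  $\lambda_2 = -\lambda_1$.

  For $\cX$ we use Mumford's relation for eigenbundles of the Hodge
  bundle \cite{Mumford}, \cite[Proposition~3.2]{BGP}.  It states that
  $c(E_1)\,c(E_2^\vee) = 1$ in the non-equivariant rational cohomology
  of $M$.  When $\lambda_2 = -\lambda_1$ the integrand in
  \eqref{eq:hodge} is therefore $\pm\lambda_1^{m-2}$, and the integral
  vanishes because $\dim M > 0$.

  For $Y$, consider the family of surfaces $xy = \prod_{k=1}^n (w -
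  k\epsilon)$, $\epsilon \in \CC$.  The subtorus of $T$ on which
  $\hbar$ vanishes fixes $w$ and $xy$, so it acts on each fiber.
  Blowing up the invariant ideals $\big(x, \prod_{k \leq i}(w -
  k\epsilon)\big)$, $1 \leq i < n$, gives the usual simultaneous
  resolution.  This is an equivariant smooth family with central fiber
  $Y$.  The other fibers are affine and contain no compact curves, so
  the relative moduli space of stable maps of degree $\beta$ is proper,
  and is empty over $\epsilon \neq 0$.  The vanishing follows by
  deformation invariance.
\end{proof}

\subsection{From WDVV to QC}

For $1 \leq i < n$, put $s_i = \sum_j L_{ij}u_j$ in the case of $\cX$
and $s_i = t_i$ in the case of $Y$.  By \eqref{eq:L}, the derivative
$\partial_k := \partial_{\phi_k}$ acts on $R$ in both cases as
\[
\partial_k = \frac{\partial}{\partial s_k} - \frac{\partial}{\partial s_{k-1}},
\qquad 1 \leq k \leq n,
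\]
where terms involving $s_0$ or $s_n$ are omitted.  The next result is
the heart of the proof.

\begin{pro}
  \label{pro:wdvv}
  There are series $\rho_1,\ldots,\rho_{n-1} \in R$ such that
  \begin{equation}
    \label{eq:product}
    \phi_i \star \phi_j = \hbar\,\frac{\phi_i - \rho_{ij}\phi_j}{1 - \rho_{ij}},
    \qquad \rho_{ij} = \rho_i\rho_{i+1}\cdots\rho_{j-1},
  \end{equation}
  for all $i<j$.  The series $\rho_i$ has constant term $r_{i,i+1}$ and
  depends only on $s_i$.  Writing $\rho_i' = d\rho_i/ds_i$, we have
  \begin{equation}
    \label{eq:ode}
    \rho_i'\,\rho_{i+1} = \rho_i\,\rho_{i+1}', \qquad 1 \leq i \leq n-2.
  \end{equation}
\end{pro}

\begin{proof}
  Proposition~\ref{pro:hbar} shows that for $i \neq j$,
  \[
  \phi_i \star \phi_j = \hbar\sum_{l=1}^n p_{ij}^l\,\phi_l
  \qquad \text{with $p_{ij}^l \in R$ and $\textstyle\sum_l p_{ij}^l = 1$,}
  \]
  and \eqref{eq:sum} gives
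  \begin{equation}
    \label{eq:square}
    \phi_k \star \phi_k = n\lambda_1\phi_k - \sum_{l \neq k} \phi_l \star \phi_k.
  \end{equation}
  Thus for distinct $i$, $j$, $k$,
  \[
  (\phi_i \star \phi_j) \star \phi_k = n\lambda_1\hbar\,p_{ij}^k\,\phi_k
  + \hbar^2 \cdot \big(\text{an $R$-linear combination of $\phi_1,\ldots,\phi_n$}\big).
  \]
  The left-hand side is symmetric in $j$ and $k$.  Since $\lambda_1$
  and $\hbar$ are independent variables over $R$, we obtain
  $p_{ij}^k\phi_k = p_{ik}^j\phi_j$, and so $p_{ij}^k = 0$.
  Abbreviating $p_{ij}^i$ to $p_{ij}$, we are left with
  \begin{equation}
    \label{eq:twoterm}
    \phi_i \star \phi_j = \hbar\,(p_{ij}\phi_i + p_{ji}\phi_j),
    \qquad p_{ij} + p_{ji} = 1, \qquad i \neq j.
  \end{equation}
  For $i<j$ the series $p_{ij}$ has constant term $1/(1 - r_{ij}) \neq
  0$.  Hence $p_{ij} = 1/(1 - \rho_{ij})$ for a unique $\rho_{ij} \in
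  R$, and $\rho_{ij}$ has constant term $r_{ij}$.

  Now let $i<j<k$.  Comparing coefficients of $\phi_i$ in $(\phi_i
  \star \phi_j) \star \phi_k = \phi_i \star (\phi_j \star \phi_k)$
  yields
  \[
  p_{ij}p_{ik} = p_{jk}p_{ij} + (1 - p_{jk})\,p_{ik}.
  \]
  After division by $p_{ij}p_{ik}p_{jk}$ this reads $1 - \rho_{jk} = 1
  - \rho_{ik} - \rho_{jk}(1 - \rho_{ij})$, that is, $\rho_{ik} =
  \rho_{ij}\rho_{jk}$.  This proves \eqref{eq:product}, with $\rho_i =
  \rho_{i,i+1}$.

  Finally, \eqref{eq:potential} gives $\partial_k(\phi_i \star \phi_j)
  = \partial_i(\phi_k \star \phi_j)$.  If $i$, $j$, $k$ are distinct
  then by \eqref{eq:twoterm} the right-hand side has no
  $\phi_i$-component, so $\partial_k p_{ij} = 0$.  Therefore
  $\partial_k\rho_{ij} = 0$ whenever $k \neq i,j$.  As
  \[
  \frac{\partial}{\partial s_l} = \partial_1 + \cdots + \partial_l
  = -(\partial_{l+1} + \cdots + \partial_n),
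  \]
  the series $\rho_i$ is independent of $s_l$ both for $l<i$ and for
  $l>i$.  The equation $\partial_{i+1}\rho_{i,i+2} = 0$ is
  \eqref{eq:ode}.
\end{proof}

It remains to solve \eqref{eq:ode}.  This system is empty when $n=2$,
so we will deduce that case from larger values of $n$.

\begin{pro}
  \label{pro:rho}
  For all $n \geq 2$ and $1 \leq i < n$:
  \begin{enumerate}
  \item $\rho_i = q_i$ in the case of $Y$;
  \item $\rho_i = \zeta^{-2}e^{s_i}$ in the case of $\cX$.
  \end{enumerate}
\end{pro}

\begin{proof}
  (1) Write $\corr{\ }^Y_\beta = \hbar N_\beta$, with $N_\beta \in
  \CC$.  The classes $\phi_i$ and $\phi_{i+1}$ have degrees $1$ and
  $-1$ on $\beta_i$, and $\beta_i$ is Poincar\'e-dual to $\omega_i =
  \phi_{i+1} - \phi_i$.  By the Divisor Equation, the coefficient of
  $q_i^d$ in $\phi_i \star \phi_{i+1}$ is thus $\hbar\,d^3N_{d\beta_i}
  (\phi_i - \phi_{i+1})$ for $d \geq 1$.  Since $\rho_i$ involves only
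  $q_i$,
  \begin{equation}
    \label{eq:covers}
    \frac{1}{1 - \rho_i} = 1 + \sum_{d \geq 1} d^3 N_{d\beta_i}\,q_i^d.
  \end{equation}
  The normal bundle of $D_i$ is $K_{D_i} \otimes \Lambda^2T_Y$.  So
  $\Mbar_{0,0}(Y,\beta_i)$ is a reduced point, and its obstruction
  space $H^1(D_i, K_{D_i} \otimes \Lambda^2T_Y)$ is a line of weight
  $\hbar$.  Hence $N_{\beta_i} = 1$ and $\rho_i = q_i + O(q_i^2)$.  It
  follows that $\rho_i'/\rho_i$ is a power series in $q_i$ with
  constant term $1$.  If $n \geq 3$ then by \eqref{eq:ode} it is also a
  power series in a different variable, so it equals $1$ and $\rho_i =
  q_i$.

  The surface $Y$ for $n=2$ is a toric open neighbourhood of $D_1$ in
  the surface $Y$ for $n=3$, and on both $\hbar$ is the weight of
  $\Lambda^2T_Y$.  They therefore have the same numbers $N_{d\beta_1}$,
  and the case $n=2$ follows from \eqref{eq:covers}.

  (2) Here each $\rho_i$ has constant term $\zeta^{-2}$.  If $n \geq 3$
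  then, separating variables in \eqref{eq:ode} as before, we find a
  single constant $\kappa \in \CC$ such that
  \begin{equation}
    \label{eq:kappa}
    \rho_i = \zeta^{-2}e^{\kappa s_i}, \qquad 1 \leq i < n.
  \end{equation}
  For any $n \geq 2$, call $\kappa$ an \emph{exponent for $n$} if
  \eqref{eq:kappa} holds.  We will show that
  \begin{itemize}
  \item[(a)] an exponent for a multiple $dn$ of $n$ is an exponent for $n$;
  \item[(b)] any exponent for $2$ is equal to $1$.
  \end{itemize}
  This suffices.  Indeed $2n \geq 3$, so there is an exponent for $2n$,
  and by (a) it is an exponent both for $n$ and for $2$.

  To prove (a), use tildes for objects attached to
  $\widetilde{\cX} = [\CC^2/\mu_{dn}]$.  Inducing covers from $\mu_n$
  to $\mu_{dn}$ defines a map $M \to \widetilde{M}$ over $\Mbar_{0,m}$.
  It has degree $d$, and $\widetilde{E}_1,\widetilde{E}_2$ pull back to
  $E_1,E_2$.  So by \eqref{eq:hodge},
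  \[
  n\corr{\delta_{a_1},\ldots,\delta_{a_m}}^{\cX}
  = dn\,\big\langle\tilde\delta_{da_1},\ldots,\tilde\delta_{da_m}\big\rangle^{\widetilde{\cX}}.
  \]
  The factors $n$ and $dn$ are exactly those which occur in the dual
  bases.  Moreover an invariant of $\widetilde{\cX}$ vanishes if
  precisely one of its indices is not divisible by $d$.  The linear map
  $\iota$ with $\iota(\one) = \one$ and $\iota(\delta_a) =
  \tilde\delta_{da}$ is therefore a homomorphism from the quantum
  product at $u$ to the quantum product at $\iota(u)$.

  Since $L_{ia} = (z_i^a - z_{i+1}^a)/n$, condition \eqref{eq:kappa} is
  equivalent to
  \[
  p_{ij} = \frac{1}{1 - v_i/v_j} \quad \text{for all $i \neq j$},
  \qquad \text{where }
  v_i = z_i\exp\Big(\frac{\kappa}{n}\sum_{a=1}^{n-1} z_i^a u_a\Big).
  \]
  As $k \in \{1,\ldots,dn\}$ runs over the indices congruent to $i$
  modulo $n$, the number $\tilde z_k$ runs over the $d$th roots of
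  $z_i$.  Hence $\iota(\phi_i) = \frac{1}{d}\sum_{k \equiv i}
  \tilde\phi_k$, and at the point $\iota(u)$ the $\tilde v_k$ with $k
  \equiv i$ are the $d$th roots of $v_i$.  Fix $i \neq j$ and $k \equiv
  i$.  Comparing coefficients of $\tilde\phi_k$ in $\iota(\phi_i \star
  \phi_j) = \iota(\phi_i) \star \iota(\phi_j)$ gives
  \[
  p_{ij} = \frac{1}{d}\sum_{l \equiv j} \frac{1}{1 - \tilde v_k/\tilde v_l}
  = \frac{1}{1 - v_i/v_j},
  \]
  by the identity $\frac{1}{d}\sum_{\theta^d = 1}(1 - \theta r)^{-1} =
  (1 - r^d)^{-1}$.  This proves (a).

  For (b), take $n=2$ and $m=4$ in \eqref{eq:hodge}.  The cover $C$ has
  genus one, and choosing the first ramification point as origin gives
  a map $M \to \Mbar_{1,1}$.  Its degree is $6$, the number of
  orderings of the non-zero $2$-torsion points.  Both $E_1$ and $E_2$
  are dual to the Hodge bundle, which has degree $1/24$ on
  $\Mbar_{1,1}$.  Thus
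  $\corr{\delta_1,\delta_1,\delta_1,\delta_1}^\cX = -\hbar/4$.  We have
  $\phi_1 = \lambda_1\one - \sqrt{-1}\,\delta_1$, $\phi_2 =
  \lambda_1\one + \sqrt{-1}\,\delta_1$, and $s_1 = \sqrt{-1}\,u_1$.  So
  the part of $\phi_1 \star \phi_2 = \lambda_1^2\one + \delta_1 \star
  \delta_1$ which is linear in $u_1$ is
  \[
  -\frac{\hbar}{4}\,u_1 \cdot 2\delta_1 = -\frac{\hbar}{4}\,s_1(\phi_1 - \phi_2).
  \]
  On the other hand $p_{12} = 1/(1 + e^{\kappa s_1}) = \frac{1}{2} -
  \frac{\kappa}{4}s_1 + O(s_1^2)$.  Hence $\kappa = 1$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}

Equations \eqref{eq:product} and \eqref{eq:square} express all
structure constants in the basis $\phi_1,\ldots,\phi_n$ as rational
functions of $\rho_1,\ldots,\rho_{n-1}$, and these rational functions
are the same for $\cX$ and $Y$.  For $Y$ we have $\rho_i = e^{t_i}$.
So \eqref{eq:QCY} converges when $\Re(t_i) < 0$ for $1 \leq i < n$, and
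it extends to a meromorphic function of $t$ with poles only where
$e^{t_i + \cdots + t_{j-1}} = 1$ for some $1 \leq i < j \leq n$.  The
point $t_1 = \cdots = t_{n-1} = -2\pi\sqrt{-1}/n$ is not on this locus,
because $0 < j-i < n$.

The substitution \eqref{eq:change} turns $e^{t_i}$ into
$\zeta^{-2}\exp(\sum_j L_{ij}u_j)$, which by
Proposition~\ref{pro:rho} is the series $\rho_i$ for $\cX$.  Therefore
\eqref{eq:QCX} converges near $u=0$, and by \eqref{eq:L} the
isomorphism $L$ identifies the two products.  Lastly,
\eqref{eq:pairing} shows that $(L\alpha,\one) = (\alpha,\one)$ for all
$\alpha \in H(\cX)$, and so
\[
(L\alpha, L\alpha') = (L\alpha \star L\alpha', \one)
= \big(L(\alpha \star \alpha'), \one\big)
= (\alpha \star \alpha', \one) = (\alpha,\alpha').
\]
Thus $L$ preserves the pairings, and Theorem~\ref{thm:main} is proved.
\hfill $\Box$

\begin{rem*}
  Two known evaluations fall out of the argument.  Equation
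  \eqref{eq:covers} gives the multiple cover formula $N_{d\beta_i} =
  1/d^3$.  For $n=2$, equation \eqref{eq:product} becomes $\delta_1
  \star \delta_1 = \lambda_1\lambda_2\one - \hbar\tan(u_1/2)\,\delta_1$.
  This encodes the hyperelliptic Hodge integrals of Faber and
  Pandharipande \cite{FP}, which were the input to the proof for $n=2$
  in \cite{BG}.
\end{rem*}

\begin{rem*}
  The first step in the proof of Proposition~\ref{pro:wdvv} needs
  $\lambda_1$ and $\hbar$ to be independent.  Singularities of types
  $D$ and $E$ carry only a one-dimensional torus, so the argument does
  not apply to them as it stands.
\end{rem*}

\end{document}
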